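# Chaotic Recession of the Rock'n'roller: Between Box Orbits and Loop Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rock'n'roller is a ball rolling on a plane, with its centre of mass displaced along a principal axis. Lynch and Bustamante solved its linearized equations and divided the solutions into box orbits and loop orbits, associating *recession*, the reversal of precession, with the former. We study the full equations. For slightly asymmetric bodies, at small or finite amplitude, we prove for almost all parameter values that the precession can reverse in any prescribed order, and that the flow has positive topological entropy. At small amplitude this occurs once an explicit number $\lambda$, proportional to the squared amplitude divided by the asymmetry, exceeds 1 in modulus. The linear solution corresponds to $\lambda=0$. The proof rests on analytic continuation from a kicked pendulum.

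## 1. Introduction: Boxes, Loops and the Separatrix

### 1.1 Between libration and rotation

A free pendulum either swings or goes over the top, and a separatrix divides the two kinds of motion. Under periodic forcing the separatrix generally splits. A single motion may then pass over the top, to the left and to the right, in any order. We shall show that a rolling ball behaves in this way, with the forcing supplied by its own rocking.

In §2 we examine the forced pendulum. In §3 we set out the equations of the rock'n'roller and give a criterion for chaotic recession. Small asymmetry is treated in §4 and small amplitude in §5, and §6 has concluding remarks. Two technical proofs are placed in appendices.

### 1.2 Motions of the rock'n'roller

When its two transverse moments of inertia are equal, the rock'n'roller is the integrable Routh Sphere, which precesses in a fixed sense. Lynch and Bustamante [1] found, by experiment and computation, that a slight asymmetry allows the precession to reverse. In [2] they solved the equations to first order in the tilt and obtained a criterion separating box orbits from loop orbits. Those solutions are quasi-periodic, and each keeps its type for ever. A nonlinear oscillator, with a separatrix between boxes and loops, appears in [2, §2] as an illustration.

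Borisov, Kazakov and Sataev [3, 4] found chaos numerically for the general loaded sphere. Dullin and Tsygvintsev [5] proved a complex-analytic non-integrability theorem for the related rattleback. We know of no earlier proof of chaos for the rock'n'roller.

Our method draws on the theory of maps near the identity [6] and on the splitting of separatrices of the standard map [7]. We also use a limiting form of the heavy top studied by Kozlov and Treshchev [8]. Extending transversality by analyticity in a parameter is an established device; see Xia [9]. Positive entropy will follow from a theorem of Homburg, Lamb and Turaev [10].

### 1.3 Statement of results

We take the radius to be 1 and scale the moments of inertia so that
$$I=\mathrm{diag}(I_1,I_2,C),\qquad I_1=1-\epsilon/2,\qquad I_2=1+\epsilon/2 .$$
To first order, $\epsilon$ is the asymmetry parameter of [2]. Changing its sign only relabels the axes. The mass in these units is $m>0$, the centre of mass is offset by $a\in(0,1)$, and the unit of time makes the weight times the offset equal to 1.

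The Euler angles are $(\phi,\theta,\psi)$. An energy level is labelled by its *amplitude* $\theta_0\in(0,\pi)$, the tilt at which the body would be at rest. We call $\varpi=\phi+\psi$ the *heading*. It is regular at $\theta=0$. During pure rocking about a given principal axis it is constant, and it fixes the vertical plane of the motion.

**Definition.** Recession is *chaotic* on an energy level if both of the following hold.

(a) The flow on the level has positive topological entropy.

(b) There is an angle $\Psi$, not a multiple of $\pi/2$, with the following property. For every $\delta>0$ and **every** sequence of signs $\sigma_1,\sigma_2,\ldots$, there are a motion and times $t_0<t_1<\cdots$, with $t_k=O(k\log k)$, at which the state is within $\delta$ of pure rocking about one fixed principal axis and
$$|\varpi(t_k)-\varpi(t_0)-(\sigma_1+\cdots+\sigma_k)\Psi|<\delta\qquad\text{for all }k .$$

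Thus the plane of rocking can turn to the left and right in any order.

In §3.3 we obtain an explicit analytic function $\Lambda$ of $p=(m,a,C,\theta_0)$, which is not identically zero.

**Theorem 1 (any amplitude).** *Let $\mathcal K$ be an open set of parameters $p$ with compact closure on which $\Lambda\ne0$. There is $\epsilon_0>0$ such that recession is chaotic for all $p\in\mathcal K$ and $0<|\epsilon|<\epsilon_0$, apart from a nowhere dense set of $(p,\epsilon)$ of measure zero.*

For small amplitude the range of $\epsilon$ is explicit. Put $f_0=1-a$, $N_0=1+mf_0^2$ and
$$B=4-\frac52C+\frac{2mf_0(C-1)}{N_0}+\frac12maC(4a-f_0^2),\qquad \lambda=\frac{N_0B}{2C}\,\frac{\theta_0^2}{\epsilon}. \tag{1}$$

**Theorem 2 (small amplitude).** *Let $\mathcal K$ be an open set of $(m,a,C)$ with compact closure on which $B\ne0$, and let $\lambda_0>1$. There is $\theta_*>0$ such that recession is chaotic whenever*
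$$(m,a,C)\in\mathcal K,\qquad 0<\theta_0<\theta_*,\qquad \lambda_0<|\lambda|<\infty,$$
*apart from a nowhere dense set of measure zero. For almost every body, the excluded amplitudes in this range are isolated.*

For a nearly homogeneous ball ($m\approx5/2$, $C\approx1$, $a\approx0$), the condition $|\lambda|>1$ reads approximately $\theta_0^2>8|\epsilon|/21$.

## 2. The Forced Pendulum

### 2.1 Maps near the identity

Let $X$ be a real analytic vector field in three dimensions, vanishing at the origin and reversed by $R(x_1,x_2,x_3)=(-x_1,x_2,x_3)$. Suppose that $DX(0)$ has eigenvalues $0,\pm\mu$ with $\mu>0$. Suppose also that an orbit $x^0(t)$ leaving the origin first meets a plane $\Pi=\{x_1=\text{const}\}$ at $t=0$, and does so transversally. Fix a complex neighbourhood of the closure of $\{x^0(t):t\le0\}$.

**Lemma 1.** *There is $\delta>0$, uniform for $X$ in a compact family, with the following property. Let $P$ be a holomorphic map, not necessarily real, with $P(0)=0$ and $RPR=P^{-1}$, such that*
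$$0<h<\delta,\qquad \sup\,|h^{-1}(P-\mathrm{id})-X|<\delta . \tag{2}$$
*Then the origin lies on a curve of fixed points $q(\zeta)$ in the plane $x_1=0$, with $q(0)=0$. Their unstable curves cross $\Pi$ near $x^0(0)$ as graphs $(x_2,x_3)=Z(x_1,\zeta)$.*

*These objects depend continuously on $P$, and analytically on any parameter on which $P$ depends analytically. For $\zeta=0$, the backward orbit $x_n$ of the crossing point satisfies $|x_n|\le Ke^{\mu hn/2}$, and $\sup_{n\le0}|x_n-x^0(nh)|\to0$ as $\delta\to0$.*

The proof is in Appendix A. Throughout, $K$ denotes various constants. At the crossing point with $\zeta=0$ we define
$$\Delta=\det(\partial_{x_1}Z,\ \partial_\zeta Z).$$

Suppose that $P$ is real and is also reversed by reflection in $\Pi$. The stable curve through the crossing point is then the mirror image of the unstable one. The unstable curve, the stable curve and the curve of crossing points have tangents
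$$(1,\partial_{x_1}Z),\qquad(-1,\partial_{x_1}Z),\qquad(0,\partial_\zeta Z).$$
Hence $\Delta\ne0$ exactly when *the unstable curve is transverse to the surface formed by the stable curves*. This condition is independent of coordinates and, for a return map, of the section.

For a planar map we append a coordinate $\zeta$ that is left fixed. Then $\Delta$ is the slope of the unstable curve at $\Pi$.

### 2.2 The kicked pendulum

Consider the standard map
$$\psi_{n+1}-2\psi_n+\psi_{n-1}=h^2\sin2\psi_n , \tag{3}$$
in the coordinates $\psi=(\psi_0+\psi_1)/2$ and $y=(\psi_1-\psi_0)/h$, with $\Pi=\{\psi=\pi/2\}$. We need to know that $\Delta\ne0$ for arbitrarily small $h$. Much more is known [7], but this weak statement has a short proof.

Orbits on the unstable curve have the form $\psi_n=U(\kappa^n\xi)$. Here $\kappa+\kappa^{-1}=2+2h^2$ with $\kappa>1$, and $U(\xi)=\xi+O(\xi^2)$ is entire in $\xi$ and analytic in $h$. Put
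$$v_n=\psi_{n+1}-\psi_n,\qquad u_n=\partial\psi_n/\partial\xi .$$
While $\psi_n$ remains in $(0,\pi/2)$, the differences $v_n$ are positive and increasing. There is therefore a least $\xi>0$ at which $\psi_0+\psi_1=\pi$. At this value,
$$0<\psi_n<\pi/2\quad(n\le0),\qquad v_n>0\quad(n\le0),\qquad v_1=v_{-1}>0 .$$

The Wronskian $W_n=u_{n+1}v_n-u_nv_{n+1}$ tends to zero as $n\to-\infty$, and
$$W_n-W_{n-1}=h^2u_n\big[2v_n\cos2\psi_n-(\sin2\psi_{n+1}-\sin2\psi_n)\big].$$
For $n\le0$ the bracket is positive, since $\cos2\psi<\cos2\psi_n$ on $(\psi_n,\pi-\psi_n)$. Also $u_n>0$ for large negative $n$. By induction, $W_n>0$ and $u_{n+1}>0$ for all $n\le0$.

The least root $\xi$ is thus always simple, so it is analytic for $0<h<\infty$. The same is true of
$$\Delta=\frac{2(u_1-u_0)}{h(u_1+u_0)} .$$

Now let $h^2\ge\pi/2$. Then $\psi_0<\pi/4$, for otherwise $v_0=\pi-2\psi_0\le\pi/2$ and $v_0>h^2\sin v_0\ge v_0$. Consequently
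$$u_1-u_0=2h^2\sum_{n\le0}u_n\cos2\psi_n>0 .$$
So $\Delta$ is not identically zero, and its zeros in $(0,\infty)$ are isolated.

### 2.3 Forcing by a second pendulum

Let $\theta(t)$ solve $\ddot\theta=-\sin\theta$, swinging from $\theta_0$ to $-\theta_0$ in time $T$. Consider
$$\frac{d^2\psi}{du^2}=h^2w(u)\sin2\psi,\qquad w(u)=\frac{\dot\theta^2(Tu)}{\int_0^1\dot\theta^2(Tu')\,du'} . \tag{4}$$
Put $y=h^{-1}d\psi/du$. The weight $w$ is non-negative, has unit integral and is symmetric about $u=\frac12$. So the time-one map is reversible and equals $\mathrm{id}+h(y,\sin2\psi)+O(h^2)$, uniformly in $\theta_0$. Lemma 1 applies for all $h$ below some $h_1$ that is independent of $\theta_0$.

As $\theta_0\to\pi$, the weight concentrates at $u=\frac12$ and the map converges to (3). Fix $h<h_1$ at which $\Delta\neq0$ for (3). By continuity, $\Delta\ne0$ for (4) at some $\theta_0<\pi$. Analyticity in $h$ then gives the following.

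**Lemma 2.** *For some $\theta_0\in(0,\pi)$, the time-one map of (4) has $\Delta\ne0$ for arbitrarily small $h$.*

## 3. Equations of Motion of the Rock'n'roller

### 3.1 The equations and their symmetries

Write $s=\sin\theta$, $c=\cos\theta$ and $f=c-a$. In the body frame, the upward vertical is $\gamma=(s\sin\psi,s\cos\psi,c)$. The vector from the point of contact to the centre of mass is $\rho=\gamma-ae_3$. The equations of [1, 2] take the form
$$\dot\gamma=\gamma\times\omega,\qquad I\dot\omega+m\rho\times(\dot\omega\times\rho)=I\omega\times\omega+e_3\times\gamma+ma\,\rho\times\big(\omega\times(\omega\times e_3)\big). \tag{5}$$
The energy and the heading satisfy
$$\tfrac12\omega\cdot I\omega+\tfrac12m|\omega\times\rho|^2-c=-\cos\theta_0,\qquad \dot\varpi=\omega_3+\frac{\gamma_1\omega_1+\gamma_2\omega_2}{1+c}.$$
We shall also allow $m=0$, for which (5) describes a heavy top. The parameter domain
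$$\mathcal P=\{m\ge0,\ 0<a<1,\ C>0,\ 0<\theta_0<\pi\}$$
is convex.

There are three discrete symmetries:

- the half-turn $H$ changes the signs of $\gamma_1,\gamma_2,\omega_1,\omega_2$;
- the mirror $M$ changes the signs of $\gamma_1,\omega_2,\omega_3$, and hence that of $\dot\varpi$;
- the reversor $R$ changes the signs of $\gamma_2,\omega_2$ and reverses time.

The points of an energy level fixed by $M$ form a periodic orbit $O$, which is pure rocking about the first axis.

### 3.2 The Jellett and Routh quantities

Define
$$j=I\omega\cdot\rho,\qquad r=\omega_3\sqrt D,\qquad D=I_1C+mI_1s^2+mCf^2 .$$
The scalar product of (5) with $\rho$ gives $I\dot\omega\cdot\rho=(I\omega\times\omega)\cdot\rho$. This yields the first equation below. Using it to eliminate $\gamma_1\dot\omega_1+\gamma_2\dot\omega_2$ from the third component of (5) yields the second:
$$\frac{dj}{dt}=\epsilon a\,\omega_1\omega_2,\qquad \sqrt D\,\dot r=-\epsilon\big[(I_1+mf^2)\omega_1\omega_2+mf(\gamma_2\dot\omega_2-\gamma_1\omega_2\omega_3)\big]. \tag{6}$$
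For $\epsilon=0$ we recover the constants of Jellett and Routh.

### 3.3 The swing map

For $\epsilon=0$ the body can rock in any plane. Then $\psi$ is constant and, allowing $\theta$ to change sign,
$$\omega=\dot\theta(\cos\psi,-\sin\psi,0),\qquad \tfrac12N\dot\theta^2=c-\cos\theta_0,\qquad N=1+m(1+a^2-2ac).$$
Near these motions, the maxima of the tilt form a section $\Sigma$ of the energy level. On it,
$$(\omega_1,\omega_2)=\dot\phi(\gamma_1,\gamma_2),\qquad j=(I_1\gamma_1^2+I_2\gamma_2^2)\dot\phi+Cf\omega_3 ,$$
so $\psi$ and $z=(j,r)$ are coordinates. The symmetries act by
$$H:\psi\mapsto\psi+\pi,\qquad M:(\psi,z)\mapsto(-\psi,-z),\qquad R:\psi\mapsto\pi-\psi .$$

Let $P$ be the return map followed by $H$. It is analytic in all variables and parameters, and it fixes the origin, which represents $O$. It is reversed by the reflections in $\psi=0$ and in $\psi=\pi/2$.

For $\epsilon=0$, the map conserves $z$, commutes with shifts of $\psi$, and fixes the points with $z=0$. Together with (6), this gives
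$$\bar\psi=\psi+\tau\cdot z+O(|z|^2+|\epsilon|),\qquad \bar z=z+\epsilon\big(b\sin2\psi+O(|z|+|\epsilon|)\big), \tag{7}$$
where $\tau$ is a constant vector and
$$b=\frac12\int\Big(-a\dot\theta^2,\ \frac{(1+mf^2)\dot\theta^2+mfs\ddot\theta}{\sqrt D}\Big)dt .$$
All such integrals are taken over one unperturbed swing, from $\theta_0$ to $-\theta_0$.

To find $\tau$, linearize about $O$ at $\epsilon=0$. With $x=\gamma_1$ we have
$$\dot x=s\omega_3-c\omega_2,\qquad j=x\dot\theta+s\omega_2+Cf\omega_3,\qquad \omega_3=r/\sqrt D .$$
At both ends of the swing, $\psi=x/s$ to first order. Differentiating $x/s$, we obtain
$$\tau\cdot z=\int\Big[\omega_3-\frac{c\,(j-Cf\omega_3)}{s^2}\Big]dt . \tag{8}$$
The integrand has a double pole, with zero residue, at $\theta=0$. The path passes round it in the complex $t$-plane.

Similarly, the change of heading in one swing is $g=\nu\cdot z+O(|z|^2+|\epsilon|)$, where
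$$\nu\cdot z=\int\Big[\omega_3+\frac{j-Cf\omega_3}{1+c}\Big]dt .$$
We now define
$$\Lambda=\tau\cdot b .$$

These quantities are easily evaluated for small amplitude. Put $u=\sin(\theta/2)$ and $u_0=\sin(\theta_0/2)$. For $F$ analytic in $c$,
$$\int\frac{F}{s^2}\,dt=\int_{-u_0}^{u_0}\frac{G(u^2)\,du}{4u^2\sqrt{u_0^2-u^2}},\qquad G=\frac{F\sqrt N}{(1-u^2)^{3/2}} .$$
The term $G(0)$ integrates to zero, so the limit as $\theta_0\to0$ is $\frac\pi4G'(0)$. We have
$$N=N_0+4mau^2,\qquad D=CN_0+4m(1-Cf_0)u^2+O(u^4).$$
It follows that
$$\tau\to\frac\pi8\Big(\frac{N_0-4ma}{\sqrt{N_0}},\ \frac{8-4C-Cf_0+4mf_0(C-1)/N_0}{\sqrt C}\Big),\qquad \frac b{\theta_0^2}\to\frac{\pi}{4\sqrt{N_0}}\Big(-a,\ \frac1{\sqrt{CN_0}}\Big).$$
Hence
$$\Lambda=\frac{\pi^2B}{16CN_0}\,\theta_0^2+O(\theta_0^4), \tag{9}$$
with $B$ as in (1). In particular $\Lambda\not\equiv0$.

For $m=0$ we also find $\nu\to\pi\big(\frac12,(1-\frac12Cf_0)/\sqrt C\big)$, so that
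$$\frac{\nu\cdot b}{\Lambda}\to\frac{4(2-C)}{8-5C}.$$
By analyticity, $\nu\cdot b/\Lambda$ is not constant on any open subset of $\mathcal P$.

### 3.4 A criterion for chaotic recession

Suppose that the return map, modulo $H$, on some section satisfies Lemma 1. Suppose that the origin represents $O$, that $M$ acts as $-\mathrm{id}$, and that $\Pi$ consists of points fixed by $R$.

The crossing point then lies on a symmetric orbit $\Gamma_+$ homoclinic to $O$. Its mirror image $\Gamma_-=M\Gamma_+$ is another. Let $\Psi$ be the total change of heading along $\Gamma_+$. The change along $\Gamma_-$ is $-\Psi$.

**Proposition.** *If $\Delta\ne0$ and $\sin2\Psi\ne0$, recession is chaotic.*

Property (b) is proved in Appendix B. For (a) we use the following result [10, Theorem 1].

> Let a smooth flow on $\mathbb R^{2n}$ be reversible under an involution $R$ with an $n$-dimensional fixed manifold. Let $O$ belong to a normally hyperbolic one-parameter family of symmetric periodic orbits. Suppose that the unstable manifold of $O$ meets $\mathrm{Fix}\,R$ transversally at a point off $O$, and that the tangent spaces of the stable and unstable manifolds there share only the direction of the flow. Then the flow has positive topological entropy in every neighbourhood of the union of $O$ and this homoclinic orbit.

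Our energy level is a four-sphere and $\mathrm{Fix}\,R$ is a surface in it. Deleting one point of this surface, away from $O\cup\Gamma_+$, gives the setting $n=2$. Lemma 1 supplies the family of periodic orbits and the transversality to $\mathrm{Fix}\,R$. Finally, $\Delta\ne0$ implies $\partial_{x_1}Z\ne0$, which is the condition on tangent spaces. This proves (a).

## 4. Splitting of the Separatrix for Small Asymmetry

### 4.1 Reduction to a pendulum

Suppose $\Lambda\ne0$, and label the axes so that $\epsilon\Lambda>0$. Put
$$\epsilon=\frac{h^2}{\Lambda},\qquad z=h\Big(y\,\frac b\Lambda+\zeta e\Big),\qquad e=(\tau_2,-\tau_1). \tag{10}$$
The vectors $b$ and $e$ are independent, since $\tau\cdot b\neq0$ and $\tau\cdot e=0$. In the coordinates $(\psi,y,\zeta)$, the map (7) becomes
$$P=\mathrm{id}+h\,(y,\ \sin2\psi,\ 0)+O(h^2). \tag{11}$$
The limiting field has the separatrix $y=\sqrt2\sin\psi$, which crosses $\Pi=\{\psi=\pi/2\}$ transversally. So Lemma 1 applies, and defines $\Delta(p,h)$ and $\Psi(p,h)$.

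We do not attempt to estimate $\Delta$. We find one parameter point at which it is non-zero for arbitrarily small $h$, and continue from there.

### 4.2 Special case: a slender heavy top

Take $m=0$ and write $\epsilon=Ck$. Equations (5) become
$$I_1\dot\omega_1=(I_2-C)\omega_2\omega_3-\gamma_2,\qquad I_2\dot\omega_2=(C-I_1)\omega_1\omega_3+\gamma_1,\qquad \dot\omega_3=-k\omega_1\omega_2 .$$
They remain regular at $C=0$, and they conserve $J=I\omega\cdot\gamma$.

Use $(J,\omega_3)$ in place of $z$. Then (7) holds uniformly for small $C\ge0$, with $k$ in place of $\epsilon$ and with
$$\tilde b=\Big(0,\ \frac12\int\dot\theta^2dt\Big),\qquad \tilde\tau\cdot(J,\omega_3)=\int\Big[\omega_3-\frac{c\,(J-Cc\,\omega_3)}{s^2}\Big]dt .$$
Therefore
$$\tilde\Lambda=\tilde\tau\cdot\tilde b=\tfrac12\big(T+O(C)\big)\int\dot\theta^2dt>0 .$$
For $C>0$ the two choices of $z$ are linearly related to first order, so $k\tilde\Lambda=\epsilon\Lambda$. The scaling (10), with $h^2=k\tilde\Lambda$, again gives (11), and $\zeta$ is now a multiple of $J$. Lemma 1 thus applies on a rectangle $0\le C\le C_0$, $0<h<h_2$.

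At $C=0$, the solutions with $J=0$ are given by
$$\omega=(\dot\theta\cos\psi,\,-\dot\theta\sin\psi,\ \dot\psi),\qquad \ddot\theta=-\sin\theta,\qquad \ddot\psi=\tfrac12k\dot\theta^2\sin2\psi ,$$
as direct substitution shows. With $t=Tu$, this is exactly (4). Since $\zeta$ is conserved, $\Delta$ is the slope considered in §2.3.

Take $\theta_0$ from Lemma 2, and choose $h<h_2$ with $\Delta\ne0$ at $C=0$. By continuity, $\Delta\ne0$ for the same $h$ and some $C>0$. For this $C$, the function $\Delta$ is analytic on $0<h<h_2$.

We have found $p_0\in\mathcal P$ such that *$\Lambda(p_0)>0$ and $\Delta(p_0,h)\ne0$ for arbitrarily small $h$.*

### 4.3 Continuation in the parameters

Let $p_*$ be any point of $\mathcal P$ with $\Lambda(p_*)\ne0$. As (9) shows, $\Lambda$ changes sign in $\mathcal P$. We therefore pass through complex parameter values.

The map (7), with its symmetries, extends holomorphically to a connected complex neighbourhood $V$ of the segment $[p_0,p_*]$. The complement in $V$ of the complex hypersurface $\Lambda=0$ is connected. Choose a connected open set $V'$, relatively compact in this complement, that contains $p_0$ and $p_*$.

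For $p\in V'$ make the substitution (10), with $h$ **real and positive**. The asymmetry $\epsilon=h^2/\Lambda(p)$ is then complex. Nevertheless (11) holds uniformly, and its leading term is the same real vector field for every $p$. Only the remainder is complex.

By Lemma 1, $\Delta(p,h)$ is analytic on $V'\times(0,h_3)$ for some $h_3>0$. By §4.2 it is not identically zero. Hence it cannot vanish on any open set of real points $(p,h)$ near $p_*$.

### 4.4 The angle of turn

The angle $\Psi$ is the sum of $g$ over the homoclinic orbit of $P$. Since $g(0)=0$, the exponential bound in Lemma 1 shows that this sum is analytic in $(p,h)$.

In the variables (10), $g/h$ converges with its first derivatives to $y\,\nu\cdot b/\Lambda+\zeta\,\nu\cdot e$. On the separatrix, $\zeta=0$ and $\int y\,dt=\pi$. Dominated convergence of the Riemann sums gives
$$\Psi(p,h)\to\pi\,\frac{\nu\cdot b}{\Lambda}\qquad(h\to0).$$
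By §3.3, the limit is not constant on any open set.

It follows that $\Delta\sin2\Psi$ is a non-zero real analytic function on $U\times(0,h_3)$, where $U$ is a real ball about $p_*$. Its zero set is nowhere dense and has measure zero. Covering the closure of $\mathcal K$ by finitely many such balls, and applying the Proposition, proves Theorem 1. ∎

Along $\Gamma_\pm$ the angle $\psi$ changes by $\pm\pi$. The azimuth $\phi$ at successive maxima of the tilt, taken modulo $\pi$, therefore drifts in small steps through $\pm(\Psi-\pi)$. Each change of sign in the sequence $\sigma_k$ reverses this drift, and so is a reversal of the visible precession.

## 5. Small Amplitude: The Threshold for Chaotic Recession

### 5.1 The averaged equations

Put $\alpha=\theta_0^2$, $\epsilon=\alpha\tilde\epsilon$ and $\omega_3=\alpha n$, and divide $\gamma_1,\gamma_2,\omega_1,\omega_2$ by $\theta_0$. Because of the symmetry $H$, the scaled equations are analytic in $\alpha$.

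At $\alpha=0$, the spin $n$ is constant and $(\gamma_1,\gamma_2)$ is an isotropic oscillator of frequency $N_0^{-1/2}$. Define
$$A_i=\frac{\gamma_i+\mathrm i\sqrt{N_0}\,\dot\gamma_i}{\theta_0},\qquad S_1=|A_2|^2-|A_1|^2,\qquad S_2+\mathrm iS_3=2\bar A_2A_1 .$$
The elliptical orbits of the oscillator correspond to points $S$ of the unit sphere. The orbit $O$ is $S=(1,0,0)$, and $S_3$ measures the angular momentum of the ellipse. On $\Sigma$ we have $S_1+\mathrm iS_2=\sqrt{1-S_3^2}\,e^{2\mathrm i\psi}$.

On any section transverse to the oscillator, the return map modulo $H$ is $\mathrm{id}+\alpha X+O(\alpha^2)$. Here $X$ is obtained by integrating the first-order terms over one swing. There are two contributions.

*The asymmetry.* The effective inertias of the two oscillators are $N_0\mp\epsilon/2$. In each swing, $S_2+\mathrm iS_3$ therefore turns through the angle
$$d=\frac{\pi\epsilon}{2N_0}.$$
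By (6), $n$ changes by a multiple of $dS_2$, because the averages of $\omega_1\omega_2$ and $\gamma_2\dot\omega_2$ are proportional to $S_2$. So a combination $\zeta=n-\text{const}\cdot S_3$ is unchanged at this order.

*The terms present for $\epsilon=0$.* To leading order, $j/\alpha$ and $r/\alpha$ are independent linear combinations of $S_3$ and $n$. These terms therefore conserve $S_3$ and $n$. In the oscillator equations they are either cubic, or linear with a factor $n$. Their averages are thus quadratic in $(|S|,S)$, or linear with a factor $n$.

By axial symmetry, they rotate $S_1+\mathrm iS_2$ at a rate that is affine in $S_3$ and $n$. The mirror $M$ changes the signs of $S_2$, $S_3$ and $n$, so this rate has no constant term.

Measuring slow time so that a swing takes time $d$, we obtain
$$S_1'=-\lambda(S_3+\kappa\zeta)S_2,\qquad S_2'=\lambda(S_3+\kappa\zeta)S_1-S_3,\qquad S_3'=S_2,\qquad \zeta'=0 , \tag{12}$$
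where the coefficients $d\lambda$ and $d\lambda\kappa$ are independent of $\epsilon$.

To identify $\lambda$, compare (12) with (7). At $S_3=0$, the change in $S_3$ per swing is $d\sin2\psi$. For $\epsilon=0$, the change in $\psi$ per unit of $S_3$ is $d\lambda/2$. The product $\tau\cdot b$ is unaffected by linear changes of $z$, so $\epsilon\Lambda=d^2\lambda/2$ to leading order. With (9), this gives the value of $\lambda$ in (1).

For $\zeta=0$, put $S_1=W$ and $S_2+\mathrm iS_3=\sqrt{1-W^2}\,e^{-\mathrm i\varphi}$. Then (12) becomes
$$W'=\lambda(1-W^2)\sin\varphi\cos\varphi,\qquad \varphi'=\lambda W\sin^2\varphi-1 .$$
These are precisely the equations of the illustrative oscillator in [2, §2]. They govern the rock'n'roller itself, and its linear solution omits the term $\lambda S_3$ in (12).

We label the axes so that $\lambda>0$. The non-zero eigenvalues of (12) at $S=(\pm1,0,0)$, $\zeta=0$, have squares $\pm\lambda-1$. For $\lambda<1$, both rocking motions are centres and there is no separatrix. For $\lambda>1$, the orbit $O$ is a saddle with the figure-of-eight separatrix
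$$S_1=1-\tfrac12\lambda S_3^2,\qquad S_2^2=(\lambda-1)S_3^2-\tfrac14\lambda^2S_3^4 . \tag{13}$$
Each lobe crosses $S_2=0$ transversally, at $S_1=2/\lambda-1$. Loop orbits of the two senses lie inside the lobes, and box orbits lie outside.

### 5.2 Continuation to the threshold

We apply Lemma 1 on two overlapping ranges of $\lambda$.

*The range $\lambda_0\le\lambda\le4$.* Use the section $\{\gamma_2=0,\ \omega_1>0\}$, with coordinates $(\omega_2/\theta_0,\gamma_1/\theta_0,n)$. At $\alpha=0$ it represents all ellipses with $S_1>-1$, and so contains (13). The reversor $R$ changes the sign of the first coordinate. Its fixed plane $\Pi$ corresponds to $S_2=0$. Lemma 1 applies uniformly, with $h=\alpha$.

*The range $3\le\lambda<\infty$.* Now $|S_3|\le2\sqrt2/3<1$ on (13), so we may use $\Sigma$. As coordinates take $\psi$ and the linear combinations $(\hat S_3,\hat\zeta)$ of $j/\alpha$ and $r/\alpha$ that reduce to $(S_3,\zeta)$ at $\alpha=0$.

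The map $P$ is the identity at $\alpha=0$. For $\tilde\epsilon=0$ it conserves $(\hat S_3,\hat\zeta)$ and fixes the points where both vanish. Put
$$\eta=\lambda^{-1/2},\qquad \tilde\epsilon=\frac{N_0B}{2C}\,\eta^2,\qquad(\hat S_3,\hat\zeta)=\eta\,(y,\zeta).$$
These three properties imply that $(P-\mathrm{id})/(\alpha\eta)$ is analytic in all variables, including at $\alpha=0$ and $\eta=0$. By (12), its value at $\alpha=0$ is $\pi B/(4C)$ times the field
$$2\psi'=y+\kappa\zeta-\frac{\eta^2y\cos2\psi}{\sqrt{1-\eta^2y^2}},\qquad y'=\sqrt{1-\eta^2y^2}\,\sin2\psi,\qquad\zeta'=0 .$$
For $0\le\eta\le3^{-1/2}$ these fields form a compact family. Each has a saddle at the origin, with exponents $\pm\sqrt{1-\eta^2}$, and a separatrix that crosses $\psi=\pi/2$ transversally. Lemma 1 applies with $h=\alpha\eta$, for all $\theta_0$ below a bound independent of $\eta$.

For $3\le\lambda\le4$, the two constructions give the same pair of homoclinic orbits. Indeed, a crossing point found on $\Sigma$ is fixed by $R$. Up to $H$, it therefore lies in the plane $\Pi$ of the first section. Its backward orbit follows a lobe of (13), so it is also the first crossing there.

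Likewise, for fixed small $\theta_0$ and $\eta\to0$, we recover the orbit of §4. In both constructions it is the first crossing of $\psi=\pi/2$ by the unstable curve.

Now restrict $(m,a,C)$ to a small ball on which $B\ne0$. The homoclinic orbits continue analytically over the connected region $0<\theta_0<\theta_*$, $\lambda>\lambda_0$. There $\sin2\Psi$ is analytic, and $\Delta$ is locally analytic up to a non-vanishing factor.

By (9), $\Lambda\ne0$ if $\theta_*$ is small. So the region contains an open set in which, by §4, $\Delta\sin2\Psi\ne0$. The zero set of $\Delta\sin2\Psi$ in the whole region is therefore nowhere dense and of measure zero.

By Fubini's theorem, for almost every body this function is not identically zero on the interval of admissible amplitudes. Its zeros in that interval are then isolated. A finite cover of $\mathcal K$ and the Proposition complete the proof of Theorem 2. ∎

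In the averaged system, a loop orbit near (13) repeats one lobe, while a box orbit alternates between the two. The full system has motions that follow the lobes in any order. They pass back and forth between box and loop behaviour indefinitely.

## 6. Conclusion

The division into box and loop orbits does not exhaust the motions of the rock'n'roller, even arbitrarily close to rest. For small asymmetry and almost all parameter values, the full equations admit every sequence of reversals and have positive entropy. At small amplitude, the responsible separatrix appears at $|\lambda|=1$, and chaos occurs for almost all parameters beyond any fixed larger value.

The method does not identify the exceptional parameters, nor show that any exist. It gives no lower bound for the splitting or for the measure of the chaotic set. Positive entropy also does not exclude a single additional invariant, so the question of a second invariant raised in [2] is not decided here.

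## Appendix A: Invariant Curves of Maps near the Identity

We prove Lemma 1. Real maps of this kind are studied in [6]. Here we need a neutral direction and complex coefficients. By Cauchy's estimates, (2) also controls derivatives on a smaller domain.

*Fixed points.* By reversibility, $DX(0)$ has the block form $\begin{pmatrix}0&\beta^{T}\\ \beta'&0\end{pmatrix}$ with $\beta\cdot\beta'=\mu^2$. In particular $\beta\ne0$. The equation $h^{-1}(Px)_1=0$ therefore defines a curve $q(\zeta)$, of uniform size, in the plane $x_1=0$.

At a point $x$ of this curve, both $x$ and $Px$ are fixed by $R$. Hence $Px=RPx=P^{-1}x$. The map $F=P-\mathrm{id}$ thus satisfies $F(Px)=-F(x)$. Its Lipschitz constant is $O(h)$, so $2|F(x)|\le Kh|F(x)|$ and $F(x)=0$.

*Local unstable curves.* For small $\delta$ and $\zeta$, the matrix $A=DP(q(\zeta))$ has eigenvalues $1+h(\pm\mu+o(1))$ and $1$. Its spectral projections are bounded. Let $E$ be the expanding projection and $e_+$ a corresponding eigenvector. Put
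$$Q(w)=P(q+w)-q-Aw .$$
Backward orbits $q+w_n$, $n\le0$, with finite norm $\sup|w_n|e^{-\mu hn/2}$ are the solutions of
$$w_n=A^n\xi e_+-\sum_{k=n}^{-1}A^{n-k-1}E\,Q(w_k)+\sum_{k<n}A^{n-k-1}(1-E)\,Q(w_k).$$
The two kernels are bounded by $Ke^{-3\mu h(k-n)/4}$ and $Ke^{\mu h(n-k)/4}$ respectively. So the sums have operator norm $O(1/h)$ in the weighted space. The Lipschitz constant of $Q$ is $O(h|w|)$.

The right-hand side is therefore a contraction for $|\xi|\le\xi_0$, with $\xi_0$ independent of $h$ and $\delta$. Its fixed point obeys the stated exponential bound. It is holomorphic in $(\xi,\zeta)$, continuous in $P$ and analytic in the parameters of $P$. As $\delta\to0$, the sums become the integrals in the corresponding equation for $X$. The local curves thus converge to those of $X$.

*Extension to $\Pi$.* By the convergence of Euler's method, $P^{[t/h]}$ tends to the time-$t$ flow of $X$, uniformly on a complex neighbourhood and hence with derivatives. The local curves, carried forward, therefore cross $\Pi$ transversally near $x^0(0)$. The implicit function theorem gives $Z$.

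The result does not depend on the number of iterates used, since $P$ maps each local curve onto a longer piece of itself. That number may be held fixed locally in the parameters, which preserves analyticity. All estimates are uniform over compact families of $X$. ∎

## Appendix B: Prescribed Sequences of Reversals

We prove property (b) of the Proposition. The argument is a shadowing construction with increasing waiting times, of a kind familiar in Arnold diffusion; compare [11]. The coordinate $\zeta$ is not conserved. However, each symmetric homoclinic orbit returns to the fixed point from which it left, so the drift can be made summable.

### Local and global maps

Let $U(u,\zeta)$ parametrize the unstable curve of $q(\zeta)=U(0,\zeta)$. In the chart
$$(u,v,\zeta)\mapsto U(u,\zeta)+RU(v,\zeta)-q(\zeta),$$
the unstable curves are $\{v=0,\ \zeta=\text{const}\}$ and the stable curves are $\{u=0,\ \zeta=\text{const}\}$.

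In a small cube, $P$ preserves the signs of $u$ and $v$, and for some $\vartheta<1$,
$$|u|\le\vartheta|\bar u|,\qquad|\bar v|\le\vartheta|v|,\qquad|\bar\zeta-\zeta|\le K|uv| .$$
During a passage of $n$ steps through the cube,
$$|u_i|\le\vartheta^{n-i},\qquad |v_i|\le\vartheta^i,\qquad |\zeta_i-\zeta_0|\le Kn\vartheta^n . \tag{14}$$
The change in $\zeta$ is also at most a constant times the square of the size of the cube. So an orbit starting near $\zeta=0$ cannot leave through a $\zeta$-face.

The orbits $\Gamma_\pm$ belong to families $\Gamma_\pm(\zeta)$, homoclinic to $q(\zeta)$. For a suitable $\ell$, the map $P^{-\ell}$ takes points $(0,v_\pm(\zeta),\zeta)$ of these orbits to points $(u_\pm(\zeta),0,\zeta)$, both inside the cube. By the mirror symmetry, $v_+$ and $v_-$ have opposite signs.

Write $x'=P^{-\ell}x$ for $x=(u,v,\zeta)$ near $(0,v_\pm(0),0)$. The condition $\Delta\ne0$, with reversibility, says that $\partial v'/\partial v\ne0$ there. Consequently $x$ and $x'$ lie within $K(|u|+|v'|)$ of the corresponding points of $\Gamma_\pm(\zeta)$, and
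$$|\zeta'-\zeta|\le K(|u|+|v'|). \tag{15}$$

### Construction of the orbit

Choose small boxes $\mathcal B_\pm$ about $(0,v_\pm(0),0)$, thin in the $u$ and $\zeta$ directions. We can arrange that $P^{-\ell}$ takes their two $v$-faces to opposite sides of $v=0$. Say that an arc *crosses* a box if it lies in the box and joins these faces.

The image under $P^{-\ell}$ of a crossing arc extends a definite distance to both sides of $v=0$. Under further backward iteration, this plane is invariant, $|v|$ grows and $|u|$ shrinks. So for every sufficiently large $n$, the image under $P^{-n-\ell}$ contains an arc crossing $\mathcal B_+$ and an arc crossing $\mathcal B_-$, provided that $\zeta$ remains small.

Fix a large number $L$, and put
$$n_k=\lceil L\log(k+2)\rceil,\qquad e_k=\sum_{i\ge k}n_i\vartheta^{n_i}\qquad(k\ge0).$$
Given the signs, set $\sigma_0=+$ and choose a length $k_*$. Start with the segment of the stable curve $u=\zeta=0$ that crosses $\mathcal B_{\sigma_{k_*}}$. For $k=k_*-1,\ldots,0$, apply $P^{-n_k-\ell}$ and select an arc crossing $\mathcal B_{\sigma_k}$.

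By (14) and (15), $|\zeta|\le Ke_k$ throughout the $k$th passage through the cube. Since $e_0\to0$ as $L\to\infty$, the proviso on $\zeta$ holds at every stage.

Letting $k_*\to\infty$ and using compactness of $\mathcal B_+$, we obtain a forward orbit that makes excursions along $\Gamma_{\sigma_1},\Gamma_{\sigma_2},\ldots$. These are separated by passages of $n_1,n_2,\ldots$ steps, and the same estimates hold.

### The heading

Let $t_k$ be the time at the middle of the $k$th passage. Then $t_k=O(k\log k)$, and the state at $t_k$ is within $K(e_k+\vartheta^{n_k/2})$ of $O$.

Between $t_{k-1}$ and $t_k$, the iterates stay within
$$d_k=K\big(e_{k-1}+\vartheta^{n_{k-1}/2}\big)$$
of the corresponding points of $\Gamma_{\sigma_k}$. During the excursion, this follows from the estimate preceding (15). In the following half-passage, $|u|+|\zeta|\le d_k$, and $v$ evolves by the contraction along the stable curve of the origin, up to an error $O(d_k)$ per step. The preceding half-passage is treated in the same way, backwards in time.

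The heading increment $g$ is smooth and vanishes at the origin. The omitted tails of $\Gamma_{\sigma_k}$ therefore contribute $O(d_k)$, and
$$|\varpi(t_k)-\varpi(t_{k-1})-\sigma_k\Psi|\le K(n_k+\ell)\,d_k .$$
Finally, $\vartheta^{n_k}\le(k+2)^{-L|\log\vartheta|}$, so the sum of these errors over all $k$ tends to zero as $L\to\infty$. Taking $L$ large enough proves (b). ∎
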